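\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}

\title{Large gaps in the distribution of $\alpha p$ modulo one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For any irrational $\beta$ that is not a Liouville number, we construct
irrational numbers $\alpha$, forming a set of positive Hausdorff dimension,
such that
\[
\|\alpha p+\beta\|\ge c_\beta\,\frac{(\log p)^2\log_4 p}{p\,\log_3 p}
\]
for every sufficiently large prime $p$. The exponent $2$ is the largest that
Cram\'er's model of the primes allows.
\end{abstract}

\maketitle

\section{Introduction}

Vinogradov \cite{Vi} proved that for every irrational $\alpha$ and every real
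$\beta$ the inequality\footnote{We write $\|t\|$ for the distance from $t$ to
the nearest integer, and $\log_j$ for the $j$-fold iterated logarithm.}
\[
\|\alpha p+\beta\|<p^{-\theta}
\]
has infinitely many solutions in primes $p$, provided that $\theta<\frac15$.
Among the later improvements are the ranges $\theta<\frac14$ of Vaughan
\cite{Va}, $\theta<\frac7{22}$ of Harman \cite{Ha96} and $\theta<\frac9{28}$ of
Jia \cite{Jia}. For $\beta=0$, Matom\"aki \cite{Ma} reached $\theta<\frac13$.
Every $\theta<1$ is expected to be admissible, and for typical pairs more is
true. For instance, Hauke and Kowalski \cite{HK} show that
$\liminf p\|\alpha p+\beta\|=0$ for each badly approximable $\alpha$ and almost
all $\beta$. In the opposite direction, Harman \cite{Ha95} found in 1995
uncountably many $\alpha$ such that
\begin{equation}\label{Harman}
\|\alpha p\|\gg\frac{\log p}{p\log_2 p}
\end{equation}
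for all large primes $p$.

The bound \eqref{Harman} is slightly smaller than the mean spacing
$(\log p)/p$ of the points in question. Cram\'er's probabilistic model
\cite{Cr} leaves room for one more logarithm. In that model it is almost surely
true that, for every irrational $\alpha$ and every $\beta$,
\begin{equation}\label{model}
\|\alpha p+\beta\|\ll\frac{(\log p)^2}{p}
\end{equation}
infinitely often; we verify this in Remark 2 at the end of the paper. For gaps
between consecutive primes the model likewise predicts extremes of size
$(\log p)^2$. There the second logarithm is far out of reach: the constructions
of Erd\H{o}s \cite{Er}, of Rankin \cite{Ra}, of Ford, Green, Konyagin, Maynard
and Tao \cite{FGKMT}, and of the recent preprint \cite{OAI} all give gaps of
length $(\log p)^{1+o(1)}$. Nor do we know of an earlier result giving
$p\|\alpha p+\beta\|\gg(\log p)^{1+\delta}$ for all large $p$, with $\alpha$
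irrational and $\delta>0$.

The purpose of this paper is to show that in the inhomogeneous problem the
exponent $2$ can be attained, even with $\beta$ prescribed. Call $\beta$
\emph{of finite type} if there is a positive integer $\tau$ such that
\begin{equation}\label{type}
\|m\beta\|\ge(2m)^{-\tau}\qquad(m=1,2,\dots).
\end{equation}
This just means that $\beta$ is irrational and not a Liouville number. It holds
for almost all real numbers and for all real algebraic irrationals.

\begin{thm}\label{thm1}
Let $\beta$ be of finite type. There are a constant $c=c(\beta)>0$ and a set of
irrational numbers $\alpha$, of positive Hausdorff dimension, such that
\[
\|\alpha p+\beta\|\ge c\,\frac{(\log p)^2\log_4 p}{p\,\log_3 p}
\]
for every sufficiently large prime $p$.
\end{thm}

The same exponent persists for much denser sets.

\begin{thm}\label{thm2}
Let $\beta$ be of finite type and let $s$ be a positive integer. There are a
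constant $c=c(\beta,s)>0$ and a set of irrational numbers $\alpha$, of positive
Hausdorff dimension, such that
\[
\|\alpha n+\beta\|\ge c\,\frac{(\log n)^2}{n\,(\log_2 n)^2}
\]
for every sufficiently large $n$ which is squarefree, or is a sum of two
squares, or has at most $s$ prime factors counted with multiplicity.
\end{thm}

For squarefree numbers and for sums of two squares, the analogues of
\eqref{model} have $\log n$ and $(\log n)^{3/2}$ in the numerator. Thus for
these sets the independent random model is wrong by a power of $\log n$.

The proofs run as follows. Suppose that $q$ is the denominator of a convergent
to $\alpha$, and that none of the integers within $K$ of $q\beta$ is coprime to
$q$. Then $\|\alpha p+\beta\|\gg K/q$ throughout a range of primes $p$. If this
happens for each convergent, the ranges fit together, and at a changeover
$p\|\alpha p+\beta\|$ is bounded below by a constant times the \emph{product} of
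two successive values of $K$. Successive denominators are coprime, so we need
two disjoint sets of primes, each able to sift out a long interval. We obtain
them by separating the large primes from the small primes in the construction
of Erd\H{o}s \cite{Er} and Rankin \cite{Ra}.

The device of imposing congruences on the denominators of convergents is not
new. It appears in Harman's paper \cite{Ha95}, which also notes that the
denominators can be divisible alternately by two fixed coprime numbers. Related
constructions are used by Jitomirskaya and Liu \cite{JL} and by Moshchevitin
\cite{Mo} for inhomogeneous approximation by coprime pairs of integers.

\section{Sieve estimates}

The letters $p$ and $\ell$ are reserved for primes. Implied constants are
absolute in this section. In later sections they may depend on $\tau$ and $s$.
We use the prime number theorem (also for the progression $3\bmod 4$) and
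Mertens' theorem without comment. Put
\[
z(x)=x^{\log_3x/(10\log_2x)}.
\]
For large $x$ this function is increasing and is less than $x$.

\begin{lem}\label{smooth}
For large $x$, the number of positive integers up to $x$ having no prime factor
greater than $z(x)$ is $O(x/\log^5x)$.
\end{lem}

\begin{proof}
This estimate goes back to Rankin \cite{Ra}. In the present form it is
\cite[Lemma 2.1]{FHK}.
\end{proof}

We say that a positive integer $P$ \emph{covers} an integer $m$ if $(m,P)>1$.

\begin{lem}\label{large}
For large $x$, the product of the primes in $(z(x),2x]$ covers
$\lfloor x\rfloor$ consecutive integers.
\end{lem}

\begin{proof}
Take $b\equiv0\pmod\ell$ for $z(x)<\ell\le x$. Then $b+j$ is covered whenever
$1\le j\le x$ and $j$ has a prime factor exceeding $z(x)$. By
Lemma~\ref{smooth}, the remaining $j\in[1,x]$ are fewer than the primes in
$(x,2x]$. Give each of them its own prime $\ell_j$ from that interval, and
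require that $b\equiv-j\pmod{\ell_j}$. The Chinese remainder theorem supplies
such a $b$.
\end{proof}

\begin{lem}\label{small}
For large $x$ and $2\le w\le x$, the product of the primes in
$[2,w]\cup(2x,3x]$ covers $y$ consecutive integers, where
\[
y\gg\frac{x\log w}{\log x}.
\]
\end{lem}

\begin{proof}
Let $W$ be the product of the primes up to $w$, let $M=\pi(3x)-\pi(2x)$, and put
$y=\lfloor MW/\phi(W)\rfloor$. This has the stated size. As $b$ runs over the
residues modulo $W$, the number of $j\in[1,y]$ with $(b+j,W)=1$ has mean
$y\phi(W)/W\le M$. Fix a residue for which there are at most $M$ such $j$. Give
each of them its own prime $\ell_j\in(2x,3x]$, and require that
$b\equiv-j\pmod{\ell_j}$.
\end{proof}

\section{Convergents and residue classes}

Let $\cA$ be a set of positive integers. A triple of integers $(P,b,K)$ with
$2\le K\le P$ will be called a \emph{barrier} for $\cA$ if
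\[
(n,P)\ne(b+j,P)\qquad\text{whenever $n\in\cA$, $n>P$ and $|j|\le K$.}
\]
For example, suppose that $K\ge2$ and that $P$ covers each of $b-K,\dots,b+K$.
Then $2K+1<P$, and $(P,b,K)$ is a barrier for the primes, because a prime
exceeding $P$ is coprime to $P$.

Our first lemma turns a barrier into a Diophantine inequality.

\begin{lem}\label{one}
Let $(P,b,K)$ be a barrier for $\cA$. Let $r/q$ be a reduced fraction with
$q\ge1$ and
\begin{equation}\label{aligned}
P\mid q,\qquad \Big\|\frac{q\beta+b}{P}\Big\|\le\frac1P,
\end{equation}
and suppose that $|q\alpha-r|\le1/Q$. Then
\[
\|\alpha n+\beta\|\ge\frac{K}{2q}\qquad(n\in\cA,\ P<n\le KQ/2).
\]
\end{lem}

\begin{proof}
By \eqref{aligned} there is an integer $t$ with $|q\beta+b-Pt|\le1$. Let $m$ be
an integer nearest to $\alpha n+\beta$, and put
\[
j=rn+Pt-b-qm.
\]
Since $P\mid q$, we have $rn\equiv b+j\pmod P$ and $(r,P)=1$. Hence
$(n,P)=(b+j,P)$, which forces $|j|\ge K+1$. Now
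\[
q(\alpha n+\beta-m)=j+n(q\alpha-r)+(q\beta+b-Pt),
\]
and the right side has absolute value at least $(K+1)-K/2-1=K/2$.
\end{proof}

Next we show that \eqref{aligned} can be arranged by a single partial quotient
of moderate size. At the same time we keep $q$ coprime to the modulus $P'$ of
the following barrier.

\begin{lem}\label{steer}
Suppose that $\beta$ satisfies \eqref{type}. Let $u\ge0$, $v,P,P'\ge1$ and $b$
be integers with $(u,v)=(P,vP')=1$, and let $D\ge(2PP'v)^{\tau+2}$. Then for
every positive integer $A$ there is an integer $a\in[A,A+D/2]$ such that
$q=av+u$ satisfies \eqref{aligned} and $(q,P')=1$.
\end{lem}

\begin{proof}
As $(v,P)=1$, the condition $P\mid av+u$ holds on one residue class modulo $P$.
A prime $\ell\mid P'$ cannot divide both $u$ and $v+u$, so
$\ell\nmid av+u$ on at least one of the classes $a\equiv0,1\pmod\ell$. Since
$(P,P')=1$, there is therefore an integer $a_0\in[A,A+PP')$ such that $P\mid q$
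and $(q,P')=1$ whenever $a\equiv a_0\pmod{PP'}$.

By Dirichlet's theorem there is an integer $h\in[1,P]$ for which
$\delta=\|hP'v\beta\|$ is at most $1/P$. By \eqref{type} we have
$\delta\ge(2PP'v)^{-\tau}$. Consider
\[
a=a_0+PP'hi\qquad(i\in\mathbb Z,\ 0\le i\le1/\delta).
\]
Increasing $i$ by $1$ adds $hP'v\beta$ to $(q\beta+b)/P$. Modulo one, these
numbers thus go round the circle in equal steps of length $\delta$, leaving no
gap longer than $\delta$. One of them lies within $\delta\le1/P$ of an integer.
For the corresponding $a$ we have
\[
0\le a-A\le PP'+P^2P'(2PP'v)^\tau\le2P^2P'(2PP'v)^\tau\le D/2.\qedhere
\]
\end{proof}

Finally we recall some standard facts about continued fractions \cite{Kh}. The
convergents $r_k/q_k$ of $\alpha=[0;a_1,a_2,\dots]$ are reduced, and satisfy
\[
q_{-1}=0,\quad q_0=1,\quad q_k=a_kq_{k-1}+q_{k-2},\quad (q_{k-1},q_k)=1,\quad
|q_k\alpha-r_k|\le\frac1{q_{k+1}}.
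\]
The irrationals with given $a_1,\dots,a_k$ are those in an interval
$I(a_1,\dots,a_k)$ of length
\begin{equation}\label{cyl}
\frac1{q_k(q_k+q_{k-1})}\ge\frac1{2q_k^2}.
\end{equation}
For fixed $a_1,\dots,a_{k-1}$ these intervals do not overlap, and their
position is monotonic in $a_k$.

\section{Main argument}

Fix $\beta$ and $\tau$ satisfying \eqref{type}, and put
\[
L=2\tau+7.
\]
Both theorems will be deduced from the following lemma.

\begin{lem}\label{main}
Let $B\ge1$, and let $(P_k,b_k,K_k)$, $k\ge1$, be barriers for $\cA$ such that
\begin{equation}\label{hyp}
(P_k,P_{k+1})=1,\qquad \log P_k\le BL^k\qquad(k\ge1).
\end{equation}
Then there is a set $\cC$ of irrational numbers, of Hausdorff dimension at
least $1/(2L^2)$, with the following property. If $\alpha\in\cC$, and
$n\in\cA$ is sufficiently large in terms of $B$ and $\tau$, then for some
$k\ge2$ we have
\begin{equation}\label{concl}
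\log n\ll_B L^k\qquad\text{and}\qquad
\|\alpha n+\beta\|\ge\frac{K_{k-1}K_k}{4n}.
\end{equation}
\end{lem}

\begin{proof}[Deduction of Theorem \ref{thm1}]
Let $x_k=x_0L^k$, where $x_0$ is a large constant. Define
\[
P_k=\prod_{z(x_k)<\ell\le2x_k}\ell\quad(k\text{ even}),\qquad
P_k=\prod_{\ell\le z(x_{k-1})}\ell\prod_{2x_{k+1}<\ell\le3x_{k+1}}\ell
\quad(k\text{ odd}).
\]
If $k$ is odd, then all prime factors of $P_{k-1}$ and $P_{k+1}$ lie in
$(z(x_{k-1}),2x_{k+1}]$, while no prime factor of $P_k$ does. Also
$\log P_k\ll x_k$. So \eqref{hyp} holds with $B\ll1$.

We apply Lemma~\ref{large} with $x=x_k$ when $k$ is even, and
Lemma~\ref{small} with $x=x_{k+1}$ and $w=z(x_{k-1})$ when $k$ is odd. If $x_0$
is large enough, this gives barriers $(P_k,b_k,K_k)$ for the primes with
\[
K_k\gg x_k\quad(k\text{ even}),\qquad
K_k\gg\frac{x_k\log_3x_k}{\log_2x_k}\quad(k\text{ odd}).
\]
Hence for every $k\ge2$,
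\[
K_{k-1}K_k\gg F(x_k),\qquad\text{where }F(x)=\frac{x^2\log_3x}{\log_2x}.
\]
Let $\alpha\in\cC$, let $p$ be a large prime, and take $k$ as in \eqref{concl}
with $n=p$. Then $\log p\le Cx_k$ for a constant $C\ge1$. Since $F$ is
eventually increasing,
\[
p\|\alpha p+\beta\|\gg F(x_k)\gg F(Cx_k)\ge F(\log p)
=\frac{(\log p)^2\log_4p}{\log_3p}.\qedhere
\]
\end{proof}

\begin{proof}[Deduction of Theorem \ref{thm2}]
Let $\cA$ be the set of integers described in the theorem, and keep
$x_k=x_0L^k$. The interval $(x_k,2x_k]$ contains distinct primes
$\ell_j\equiv3\pmod4$, indexed by $|j|\le K_k$, where $K_k\ge2$ and
$K_k\gg x_k/\log x_k$. Let $P_k$ be the product of the numbers $\ell_j^{2s+2}$,
and choose $b_k$ so that
\[
b_k+j\equiv\ell_j^{2s+1}\pmod{\ell_j^{2s+2}}\qquad(|j|\le K_k).
\]
If $(n,P_k)=(b_k+j,P_k)$ for some $|j|\le K_k$, then $\ell_j$ divides $n$ to
the exact power $2s+1$, and so $n\notin\cA$. Thus $(P_k,b_k,K_k)$ is a barrier
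for $\cA$. The intervals $(x_k,2x_k]$ are disjoint and $\log P_k\ll x_k$, so
\eqref{hyp} holds with $B\ll1$. Now \eqref{concl} gives, for all large
$n\in\cA$,
\[
n\|\alpha n+\beta\|\gg\Big(\frac{x_k}{\log x_k}\Big)^2
\gg\Big(\frac{\log n}{\log_2n}\Big)^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{main}]
Put $E=\lceil2\exp(2BL^2)\rceil$ and $E_k=E^{L^k}$ for $k\ge0$. By \eqref{hyp},
\begin{equation}\label{PE}
2P_kP_{k+1}\le2\exp(2BL^{k+1})\le E_{k-1}\qquad(k\ge1).
\end{equation}
We choose partial quotients $a_1,a_2,\dots$ in turn, in such a way that
\begin{equation}\label{ind1}
q_k\le E_k,\qquad(q_k,P_{k+1})=1\qquad(k\ge0)
\end{equation}
and
\begin{equation}\label{ind2}
P_k\mid q_k,\qquad\Big\|\frac{q_k\beta+b_k}{P_k}\Big\|\le\frac1{P_k}
\qquad(k\ge1).
\end{equation}
Since $q_0=1$, condition \eqref{ind1} holds for $k=0$. Suppose that $k\ge1$ and
that $a_1,\dots,a_{k-1}$ have been chosen. We use Lemma~\ref{steer} with
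\[
u=q_{k-2},\quad v=q_{k-1},\quad P=P_k,\quad P'=P_{k+1},\quad b=b_k,\quad
D=E_{k-1}^{2\tau+4}.
\]
Its coprimality hypotheses follow from $(q_{k-2},q_{k-1})=1$, \eqref{hyp} and
\eqref{ind1}. The number $D$ is large enough because $2PP'v\le E_{k-1}^2$, by
\eqref{PE} and \eqref{ind1}. Taking $A=D,2D,\dots,E_{k-1}D$, we obtain
$E_{k-1}$ values of $a_k$, which we call \emph{permitted}. Any two of them
differ by at least $D/2\ge2$. Each permitted value gives \eqref{ind2} and
$(q_k,P_{k+1})=1$, and also
\[
q_k\le(a_k+1)q_{k-1}\le2E_{k-1}D\cdot E_{k-1}\le E_{k-1}^{2\tau+7}=E_k.
\]
This completes the inductive step. Let $\cC$ be the set of all numbers
$[0;a_1,a_2,\dots]$ obtained by making a permitted choice at every stage. They
are irrational, since their continued fractions do not terminate.

We turn to \eqref{concl}. Let $\alpha\in\cC$ and put $N_k=K_kq_{k+1}/2$. Then
$N_k\to\infty$, and
\[
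N_k\le P_kE_{k+1}\le E_{k+1}^2.
\]
Given $n\in\cA$ with $n>E_2^2$, let $k$ be the least index with $n\le N_k$.
Then $k\ge2$ and $\log n\le2L^{k+1}\log E$, which is the first part of
\eqref{concl}. Moreover
\[
n>N_{k-1}=\tfrac12K_{k-1}q_k\ge q_k\ge P_k.
\]
In view of \eqref{ind2}, Lemma~\ref{one} applies to the $k$-th barrier, with
$r/q=r_k/q_k$ and $Q=q_{k+1}$. It yields
\[
\|\alpha n+\beta\|\ge\frac{K_k}{2q_k}>\frac{K_{k-1}K_k}{4n}.
\]

Lastly we bound the dimension of $\cC$. Suppose that two elements of $\cC$
first differ in the $j$-th partial quotient, where they take the values $a<a'$.
As $a'\ge a+2$, the interval $I(a_1,\dots,a_{j-1},a+1)$ lies between them. Its
denominator $q_j$ is smaller than the one belonging to $a'$, and hence is at
most $E_j$. By \eqref{cyl}, the two elements are at least $1/(2E_j^2)$ apart.

Let $\mu$ be the probability measure on $\cC$ obtained by choosing each partial
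quotient uniformly among its permitted values. Let $U$ be an interval whose
length satisfies
\[
\frac1{2E_{k+1}^2}\le|U|<\frac1{2E_k^2}
\]
for some $k\ge1$. All points of $\cC\cap U$ have the same first $k$ partial
quotients, and therefore
\[
\mu(U)\le\frac1{E_{k-1}}=E_{k+1}^{-1/L^2}\le(2|U|)^{1/(2L^2)}.
\]
This holds for every sufficiently short interval. By the mass distribution
principle \cite[Chapter 4]{Fa}, the dimension of $\cC$ is at least $1/(2L^2)$.
\end{proof}

\medskip
\textbf{Remark 1.} Let $Y(x)$ be the largest number of consecutive integers
covered by the product of the primes up to $x$. In the deduction of
Theorem~\ref{thm1} we could instead take $P_k$ to be the product of the primes
up to $x_k$ for even $k$, and of the primes in $(x_{k+1},2x_{k+1}]$ for odd
$k$. For even $k$ we then have $K_k\gg Y(x_k)$. For odd $k$, using one prime for
each integer, we have $K_k\gg x_k/\log x_k$. Lemma~\ref{main} gives
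\begin{equation}\label{withY}
\|\alpha p+\beta\|\gg\frac{Y(c\log p)\log p}{p\log_2p}
\end{equation}
for some $c>0$ and all large $p$. The bound $Y(x)\gg x\log x\log_3x/\log_2x$ of
\cite{FGKMT} returns exactly Theorem~\ref{thm1}. The bound
$Y(x)\gg x\log x/\log_3x$ was announced in 2026 in an unrefereed manuscript
attributed to GPT-5.6 Sol (see \cite[Section 1]{Fr}). Granting it, the right
side of \eqref{withY} is $\gg(\log p)^2/(p\log_4p)$. If $Y(x)$ has the size
$x(\log x)^{2+o(1)}$ suggested by Maier and Pomerance \cite{MP}, then
\eqref{model} fails for the true primes by a factor of at least
$(\log_2p)^{1-o(1)}$. We have not been able to prove the lower bound
$(\log p)^2/p$ itself.

\medskip
\textbf{Remark 2.} Here is the proof of \eqref{model} and its analogues in the
random model. Fix $0\le\eta\le1$ and $0<\kappa\le1$, and let $\cR$ contain each
integer $n\ge3$ independently with probability $\kappa(\log n)^{-\eta}$. We
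claim that almost surely, for every irrational $\alpha$ and every real $\beta$,
there are infinitely many $n\in\cR$ with
\[
\|\alpha n+\beta\|\ll_\kappa\frac{(\log n)^{1+\eta}}{n}.
\]
The primes, the sums of two squares and the squarefree numbers correspond to
$\eta=1$, $\frac12$ and $0$.

For large $q$ put $K=\lceil(8/\kappa)^{1/2}(\log q)^{(1+\eta)/2}\rceil$. Given
residues $r$ and $b$ modulo $q$ with $(r,q)=1$, there are exactly $K^2$
integers $n\in(q,(K+1)q]$ for which $rn+b$ is congruent to one of $1,\dots,K$
modulo $q$. They are all at most $q^2$, so the probability that $\cR$ contains
none of them is at most
\[
\exp\Big(-\frac{\kappa K^2}{2(\log q)^\eta}\Big)\le q^{-4}.
\]
There are at most $q^2$ pairs $(r,b)$. By the Borel--Cantelli lemma, almost
surely $\cR$ contains such an $n$ for all large $q$ and all $r$ and $b$. Now let
$r/q$ run through the convergents of $\alpha$, and take
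$b=\lfloor q\beta\rfloor$. The resulting $n>q$ satisfies
\[
\|\alpha n+\beta\|\le\frac Kq+\frac1q+\frac n{q^2}\le\frac{2(K+1)}q
\le\frac{2(K+1)^2}{n},
\]
and the claim follows.

\medskip
\textbf{Remark 3.} The method does not improve the homogeneous bound
\eqref{Harman}. When $\beta=0$, condition \eqref{aligned} forces
$b\equiv0,\pm1\pmod P$. Then $b+j\equiv1\pmod P$ for some $|j|\le2$, so
$(P,b,K)$ cannot be a barrier for the primes.

\end{document}
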